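# A SHORT PROOF OF THE OPTIMAL CONVERGENCE RATE FOR KERNEL REGRESSION WITH INSTRUMENTAL VARIABLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the convergence rate obtained by Hall and Horowitz for their kernel estimator in nonparametric instrumental-variables regression. It rests on one resolvent inequality and one second-moment bound for double sums. The argument gives a finite-sample risk bound, allows a wider range of bandwidths, and removes the original upper bound on the degree of ill-posedness. It also shows that at one endpoint of the original parameter range the stated rate must be multiplied by a logarithm.

## 1. Introduction

Consider independent observations of $(X,W,Y)$ from the model

$$Y=g(X)+U,\qquad E(U\mid W)=0, \tag{1.1}$$

where the regressor $X$ may be correlated with the error $U$, and $W$ is an instrument. The function $g$ solves an integral equation of the first kind, whose operator $T$ depends on the unknown density of $(X,W)$. Hall and Horowitz [6] replaced $T$ by a kernel estimate $\hat T$ and inverted it with a ridge. Suppose the eigenvalues of $T$ decay like $j^{-\alpha}$ and the coefficients of $g$ in the eigenbasis are $O(j^{-\beta})$, with $\beta-\frac12\le\alpha<2\beta$. Their main result, Theorem 4.1 of [6], states that the mean integrated squared error is then of order

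$$\rho_n=n^{-(2\beta-1)/(2\beta+\alpha)}. \tag{1.2}$$

The proof in [6] estimates more than a dozen remainder terms. It uses moments of $\hat T-T$ of arbitrarily high order, and treats separately the event on which this perturbation is large. The proof below writes the error, apart from the ridge bias, as a sum of four terms and bounds each in a few lines. It needs no tail probabilities, truncation or sample splitting.

We obtain the theorem for the same estimator, under weaker conditions, whenever $\alpha>\beta-\frac12$. In particular we do not need $\alpha<2\beta$, a restriction that Hall and Horowitz suspected was due to their argument. At the endpoint $\alpha=\beta-\frac12$ the theorem is false as printed. We prove that the exact order there is $\rho_n\log n$.

The closest later work concerns Tikhonov regularization with an estimated operator; see Darolles, Fan, Florens and Renault [4], Johannes, Van Bellegem and Vanhems [8] and Babii and Florens [1]. The operator identity behind our Lemma 4.1 is standard in that literature. The general risk bound in [1, Section 3] also requires only second moments, but it measures the noise by its full $L_2$ norm. With bandwidth $h$ and ridge $a$ this gives a term $(nha)^{-1}$, which is of larger order than $\rho_n$ for the bandwidths used in [6]. Chen and Reiss [3] and Meunier, Li, Christensen and Gretton [10] obtained optimal rates for different estimators.

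We measure the noise after applying $(T+aI)^{-1/2}$. This device comes from the theory of kernel ridge regression; see Caponnetto and De Vito [2] and, for bounds in expectation, Lin, Guo and Zhou [9]. Lemma 4.2 is the familiar orthogonality argument for $U$-statistics, which goes back to Hoeffding [7]. Our contribution is a decomposition for which these two tools suffice.

We treat the bivariate kernel estimator, and add the matching lower bound for completeness. The series and multivariate estimators of [6] are not considered.

## 2. Model and estimator

**2.1. Model.** Let $Z_i=(X_i,W_i,Y_i)$, $1\le i\le n$, be the data, and let $(X,W)$ have density $f$ on $[0,1]^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,1]$. For operators, $\|\cdot\|$ is the operator norm.

A bounded function $p$ on the unit square defines an operator, which we denote by the corresponding capital letter:

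$$(P\psi)(w)=\int p(x,w)\psi(x)\,dx.$$

The Hilbert–Schmidt norm $\|P\|_{HS}$ equals the $L_2$ norm of $p$, and is at least $\|P\|$.

The operator studied in [6] is $T=F^*F$. Let $\phi_1,\phi_2,\ldots$ be an orthonormal basis of eigenfunctions of $T$, with eigenvalues $\lambda_j=\|F\phi_j\|^2$, and put $b_j=\langle g,\phi_j\rangle$.

**2.2. Generalized kernel estimator.** Let $K_h$ be a boundary-corrected kernel with bandwidth $h$, as in [6], and put $k(x,\xi)=h^{-1}K_h(x-\xi,x)$. The properties we need are listed in A.5 below. Define

$$f_i(x,w)=k(x,X_i)\,k(w,W_i),\qquad \hat f=\frac1n\sum_i f_i,\qquad \hat T=\hat F^*\hat F.$$

For a ridge parameter $a>0$, write $R=(T+aI)^{-1}$ and $\hat R=(\hat T+aI)^{-1}$. The estimator is

$$\hat g=\hat R\hat v,\qquad \hat v=\frac1{n(n-1)}\sum_{i\ne j}Y_i\,f_j(\cdot,W_i). \tag{2.1}$$

Summing first over $j$ shows that this is the leave-one-out estimator of [6, Section 2.2]. Its population counterpart is $g_a=RTg=g-aRg$.

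## 3. Theoretical properties

**3.1. Convergence rate.** Fix a positive integer $r$ and constants $C,\kappa>0$, $\alpha>1$ and $\beta>\frac12$, with $\alpha\ge\beta-\frac12$. Let $\mathcal G$ be the class of distributions satisfying A.1–A.3 below.

A.1. The $Z_i$ are independent copies of $(X,W,Y)$, the pair $(X,W)$ lies in $[0,1]^2$, and (1.1) holds.

A.2. On $[0,1]^2$, the density $f$ and its partial derivatives of orders up to $r$ are bounded in absolute value by $C$. Also $E(Y^2\mid W)\le C$.

A.3. For all $j$, $|b_j|\le Cj^{-\beta}$ and $C^{-1}j^{-\alpha}\le\lambda_j\le C^2j^{-\alpha}$.

A.4. The smoothing parameters satisfy $a\asymp n^{-\alpha/(2\beta+\alpha)}$ and $h\asymp n^{-\gamma}$, where

$$\frac{2\beta+\alpha-1}{2r}\le(2\beta+\alpha)\gamma\le\frac{2\beta+1}{4}. \tag{3.1}$$

A.5. For $x,\xi\in[0,1]$, $|k(x,\xi)|\le\kappa h^{-1}1(|x-\xi|\le\kappa h)$. The integral $\int_0^1(x-\xi)^jk(x,\xi)\,d\xi$ equals $1$ for $j=0$, and $0$ for $1\le j\le r-1$.

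**Theorem 3.1.** *Under A.4 and A.5, as $n\to\infty$,*

$$\sup_{G\in\mathcal G}E_G\|\hat g-g\|^2=\begin{cases}O(\rho_n),&\alpha>\beta-\frac12,\\[2pt] O(\rho_n\log n),&\alpha=\beta-\frac12.\end{cases}$$

The conditions of [6] imply ours. Condition A.5 follows from their A.5 and (2.4) on substituting $u=x-\xi$. Their class of distributions, $\mathcal G_0$ say, imposes two further requirements: $E(Y^2\mid X,W)\le C$, and $\sum_l|d_{jl}|\le Cj^{-\alpha/2}$, where $d_{jl}=\langle F\phi_j,\phi_l\rangle$. The latter gives the upper bound on $\lambda_j=\sum_l d_{jl}^2$ in A.3, so $\mathcal G_0\subseteq\mathcal G$. They also assume $\alpha<2\beta$, $r\ge2$ and

$$\frac{2\beta+2\alpha-1}{2r}\le(2\beta+\alpha)\gamma\le\min\Big(\frac{2\beta-\alpha}{2},\ \frac{4\beta-\alpha+1}{5}\Big). \tag{3.2}$$

This implies (3.1), since $\alpha\ge\beta-\frac12$ is equivalent to $(2\beta-\alpha)/2\le(2\beta+1)/4$. An example covered here but not in [6] is $\alpha=20$, $\beta=5$, $r=6$, $\gamma=1/12$.

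Theorem 3.1 follows from a finite-sample inequality that assumes nothing about rates of decay. Put

$$B=\|aRg\|^2=\sum_j\frac{a^2b_j^2}{(\lambda_j+a)^2},\qquad V=\frac1{na}\sum_j\frac{\lambda_j}{\lambda_j+a},\qquad \varepsilon=\frac{h^r}{a^{1/2}}+\frac1{nh^2a}.$$

Here $B$ and $V$ are the usual bias and variance terms for a known operator, and $\varepsilon$ is the cost of estimating $f$.

**Theorem 3.2.** *Assume A.1, A.2 and A.5, and suppose that $\|g\|\le M$, $n\ge2$, $h\le1$ and $\varepsilon\le1$. Then, for a constant $c$ depending only on $C$, $r$, $\kappa$ and $M$,*

$$E\|\hat g-g_a\|^2\le c\,(V+\varepsilon^2+\varepsilon B^{1/2}), \tag{3.3}$$

*and consequently*

$$E\|\hat g-g\|^2\le c\,(B+V+\varepsilon^2). \tag{3.4}$$

**3.2. Optimality.** Neither bound in Theorem 3.1 can be improved for $\hat g$, and the first cannot be improved by any estimator.

**Theorem 3.3.** *Let $r\ge2$ and $\alpha>2r+1$, and let $C$ be sufficiently large.*

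(i) *With the infimum taken over all estimators,*

$$\liminf_{n\to\infty}\ \rho_n^{-1}\inf_{\tilde g}\sup_{G\in\mathcal G_0}E_G\|\tilde g-g\|^2>0.$$

(ii) *If $\alpha=\beta-\frac12$ and A.4 and A.5 hold, there is a fixed $G\in\mathcal G_0$ for which $E_G\|\hat g-g\|^2\asymp\rho_n\log n$.*

The assumption $\alpha>2r+1$ loses nothing. An integral kernel with $r$ square-integrable derivatives has singular values $o(j^{-r-1/2})$ [5, Chapter III, Section 10], so $\mathcal G$ is empty when $\alpha\le2r+1$.

Part (i) is the lower bound of [6, Theorem 4.4] for this class, and our proof follows theirs. Part (ii) applies to $\alpha=12$, $\beta=25/2$, $r=4$, $\gamma=6/37$, which meet all the requirements of [6]. Hence the rate $\rho_n$ cannot hold at the endpoint. The logarithm comes from a harmonic sum in the bias, and is missing from formula (6.4) of [6].

## 4. Technical arguments

**4.1. Proof of Theorem 3.1.** Put $J=n^{1/(2\beta+\alpha)}$, so that $a\asymp J^{-\alpha}$, $na\asymp J^{2\beta}$ and $\rho_n=J^{1-2\beta}$. By A.3, $\|g\|$ is bounded uniformly over $\mathcal G$.

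The two inequalities in (3.1) give $h^{2r}/a=O(\rho_n)$ and $(nh^2a)^{-2}=O(\rho_n)$, respectively. Thus $\varepsilon^2=O(\rho_n)$, and Theorem 3.2 applies for all large $n$. Splitting each series at $J$ and using A.3, we obtain

$$V\le\frac1{na}\Big(J+\frac{C^2}{a}\sum_{j>J}j^{-\alpha}\Big)=O(\rho_n),\qquad B\le C^4a^2\sum_{j\le J}j^{2\alpha-2\beta}+C^2\sum_{j>J}j^{-2\beta}.$$

The bound on $B$ is $O(\rho_n)$ if $2\alpha-2\beta>-1$, and $O(\rho_n\log n)$ if $2\alpha-2\beta=-1$. Now apply (3.4). ∎

**4.2. Proof of Theorem 3.2.** We begin with the two tools. Put $\Delta=\hat F-F$.

**Lemma 4.1.** *We have $\|\hat R\hat F^*\|\le a^{-1/2}$ and, for every $\psi\in L_2[0,1]$,*

$$\|(\hat R-R)\psi\|\le2a^{-1}\|\Delta\|\,\|R^{1/2}\psi\|.$$

*Proof.* The first claim holds because $\|\hat R\hat F^*\|^2=\|\hat R\hat T\hat R\|\le\|\hat R\|\le a^{-1}$. Since $\hat T-T=\hat F^*\Delta+\Delta^*F$,

$$(R-\hat R)\psi=(\hat R\hat F^*)\,\Delta\,(R\psi)+\hat R\,\Delta^*(FR\psi).$$

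Now use $\|R\psi\|\le a^{-1/2}\|R^{1/2}\psi\|$ and $\|FR\psi\|^2=\langle RTR\psi,\psi\rangle\le\|R^{1/2}\psi\|^2$. ∎

**Lemma 4.2.** *For $1\le i,j\le n$, let $q_{ij}$ be a square-integrable function of $(Z_i,Z_j)$ with values in a separable Hilbert space. Suppose that $E(q_{ij}\mid Z_i)=E(q_{ij}\mid Z_j)=0$ whenever $i\ne j$. Then*

$$E\Big\|n^{-2}\sum_{i,j}q_{ij}\Big\|^2\le3n^{-2}\max_{i,j}E\|q_{ij}\|^2.$$

*Proof.* If some index occurs exactly once in $(i,j,l,m)$, then integrating over that observation shows that $E\langle q_{ij},q_{lm}\rangle=0$. At most $3n^2$ quadruples remain. By the Cauchy–Schwarz inequality, each contributes at most $\max E\|q_{ij}\|^2$. ∎

*Elementary bounds.* Below, $c$ denotes constants depending only on $C$, $r$, $\kappa$ and $M$. Put $\bar f=Ef_i$, $s_i=f_i-\bar f$ and $S=n^{-1}\sum_iS_i$, so that $\Delta=S+(\bar F-F)$.

By A.5, $\|k(\cdot,\xi)\|^2\le c/h$. By Taylor's formula, A.2 and A.5, $|\bar f-f|\le ch^r$. Since the $S_i$ are independent and centered, it follows that

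$$\|S_i\|_{HS}\le\frac ch,\qquad\|\bar F-F\|_{HS}\le ch^r,\qquad E\|\Delta\|^2\le c\Big(\frac1{nh^2}+h^{2r}\Big)\le ca\varepsilon. \tag{4.1}$$

Next, for every $\psi\in L_2[0,1]$,

$$E\{Y\psi(W)\}=\langle Fg,\psi\rangle,\qquad E\{Y^2\psi(W)^2\}\le c\|\psi\|^2,\qquad E\langle F_ig,\psi\rangle^2\le c\|\psi\|^2. \tag{4.2}$$

The first two statements follow from A.1 and A.2. For the third, note that $\langle F_ig,\psi\rangle=(Kg)(X_i)\,(K\psi)(W_i)$, where $K$ is the operator defined by $k$. The mean square of this product is at most $C\|Kg\|^2\|K\psi\|^2$, and $\|K\|\le2\kappa^2$ by A.5 and Young's inequality.

For a bounded function $p$ on the square, define

$$\eta_i(p)=Y_i\,p(\cdot,W_i)-P^*Fg.$$

This is linear in $p$. For nonrandom $p$, applying (4.2) with $\psi=p(x,\cdot)$ and integrating over $x$ gives

$$E\eta_i(p)=0,\qquad E\|\eta_i(p)\|^2\le c\|P\|_{HS}^2. \tag{4.3}$$

*Decomposition of the error.* Substitute $Y_if_j(\cdot,W_i)=F_j^*Fg+\eta_i(\bar f)+\eta_i(s_j)$ in (2.1) to get

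$$\hat v=\hat F^*Fg+\frac1n\sum_i\eta_i(\bar f)+\frac1{n(n-1)}\sum_{i\ne j}\eta_i(s_j).$$

Also, since $\hat F=F+(\bar F-F)+S=\bar F+S$,

$$\hat Tg=\hat F^*Fg+\hat F^*(\bar F-F)g+\bar F^*Sg+S^*Sg.$$

Therefore $\hat v-\hat Tg=L+Q-\hat F^*(\bar F-F)g$, where

$$L=\frac1n\sum_i\zeta_i,\qquad \zeta_i=\eta_i(\bar f)-\bar F^*S_ig,$$

$$Q=\frac1{n^2}\sum_{i,j}q_{ij},\qquad q_{ij}=\frac n{n-1}1(i\ne j)\,\eta_i(s_j)-S_j^*S_ig.$$

Because $\hat R\hat Tg=g-a\hat Rg$ and $g_a=g-aRg$, we arrive at

$$\hat g-g_a=a(R-\hat R)g-\hat R\hat F^*(\bar F-F)g+\hat RQ+\hat RL. \tag{4.4}$$

We bound the four terms in order.

*First term.* We have $\|R^{1/2}g\|^2\le\|g\|\,\|Rg\|\le MB^{1/2}/a$. By Lemma 4.1 and (4.1),

$$E\|a(R-\hat R)g\|^2\le4E\|\Delta\|^2\,\|R^{1/2}g\|^2\le c\,\varepsilon B^{1/2}.$$

*Second term.* By Lemma 4.1 and (4.1), its squared norm is at most $ch^{2r}/a\le c\varepsilon^2$.

*Third term.* For $i\ne j$, $E(q_{ij}\mid Z_i)=0$ because $s_j$ has mean zero at every point. Likewise $E(q_{ij}\mid Z_j)=0$, by (4.3) and $ES_i=0$. By (4.1) and (4.3), $E\|q_{ij}\|^2\le c(h^{-2}+h^{-4})\le ch^{-4}$ for all $i$ and $j$. Lemma 4.2 and $\|\hat R\|\le a^{-1}$ now give

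$$E\|\hat RQ\|^2\le c\,(nh^2a)^{-2}\le c\varepsilon^2.$$

*Fourth term.* The variable $\langle\zeta_i,\psi\rangle$ is $Y_i(\bar F\psi)(W_i)-\langle F_ig,\bar F\psi\rangle$ minus its mean. By (4.2), its variance is at most $c\|\bar F\psi\|^2$. Take $\psi=\phi_j$, and use $\|\bar F\phi_j\|^2\le2\lambda_j+2\|(\bar F-F)\phi_j\|^2$, to obtain

$$\sigma^2:=E\|R^{1/2}\zeta_1\|^2\le c\sum_j\frac{\|\bar F\phi_j\|^2}{\lambda_j+a}\le c\Big(naV+\frac{\|\bar F-F\|_{HS}^2}{a}\Big)\le c\,(naV+\varepsilon^2). \tag{4.5}$$

Since $\varepsilon\le1$, (4.1) gives $\|\Delta\|\le ca^{1/2}+\|S\|_{HS}$. Hence, by Lemma 4.1,

$$\|\hat RL\|\le\|RL\|+2a^{-1}\|\Delta\|\,\|R^{1/2}L\|\le c\,\big(a^{-1/2}+a^{-1}\|S\|_{HS}\big)\,\|R^{1/2}L\|.$$

By independence, $E\|R^{1/2}L\|^2=\sigma^2/n$. The product $\|S\|_{HS}\|R^{1/2}L\|$ is the $L_2([0,1]^3)$ norm of

$$n^{-2}\sum_{i,j}s_i(x,w)\,(R^{1/2}\zeta_j)(z).$$

These summands satisfy the hypothesis of Lemma 4.2. By (4.1) each has mean squared norm at most $ch^{-2}\sigma^2$, including those with $i=j$. Therefore

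$$E\|\hat RL\|^2\le c\,\frac{\sigma^2}{na}\Big(1+\frac1{nh^2a}\Big)\le c\,(V+\varepsilon^2),$$

where we used (4.5) and $na\ge nh^2a\ge1$.

Adding the four bounds proves (3.3). Then (3.4) follows from $\|g_a-g\|^2=B$ and $2\varepsilon B^{1/2}\le\varepsilon^2+B$. ∎

**4.3. Proof of Theorem 3.3.** Let $\phi_1=1$ and $\phi_j(x)=2^{1/2}\cos\{(j-1)\pi x\}$ for $j\ge2$. For signs $\omega_j=\pm1$, put

$$f(x,w)=1+\sum_{j\ge2}\omega_jj^{-\alpha/2}\phi_j(x)\phi_j(w)=1+H(x-w)+H(x+w),$$

where $H(t)=\sum_{j\ge2}\omega_jj^{-\alpha/2}\cos\{(j-1)\pi t\}$. Since $\alpha>5$, we have $|f-1|\le2\sum_{j\ge2}j^{-5/2}<1$. Thus $f$ is a density with uniform marginals, $\lambda_j=j^{-\alpha}$, and $d_{jl}=0$ for $j\ne l$.

If $\alpha>2r+2$, as in the numerical examples of Section 3, termwise differentiation shows that $H$ has $r$ continuous derivatives for any choice of signs. In general we use a theorem of Paley and Zygmund [12, Chapter V, Section 8]: if $\sum c_j^2(\log j)^2<\infty$, then $\sum\pm c_je^{\mathrm{i}jt}$ converges uniformly for almost all choices of signs. Because $\alpha>2r+1$, this applies to the series for $H^{(r)}$. Fix signs for which $H$ has $r$ continuous derivatives.

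Given coefficients with $|b_j|\le j^{-\beta}$, let $g=\sum b_j\phi_j$ and $Y=(Fg)(W)+N$, where $N$ is standard normal and independent of $(X,W)$. Then $E\{g(X)\mid W\}=(Fg)(W)$ and $|Fg|\le2\|g\|$. All these distributions therefore belong to $\mathcal G_0$ when $C$ is large.

For (i) we use Assouad's method [11, Chapter 2]. Let $m=\lceil n^{1/(2\beta+\alpha)}\rceil$. Take $b_j\in\{0,j^{-\beta}\}$ for $m<j\le2m$, and $b_j=0$ otherwise. Two choices differing only at $j$ give sample distributions with Kullback–Leibler divergence $nj^{-2\beta-\alpha}/2\le\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$.

Since $t^2+(t-j^{-\beta})^2\ge j^{-2\beta}/2$ for all $t$, the average of $E\langle\tilde g-g,\phi_j\rangle^2$ over such a pair is at least $j^{-2\beta}/8$. Averaging over all $2^m$ choices and summing over $j$ shows that the maximum risk is at least $m(2m)^{-2\beta}/8\asymp\rho_n$.

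For (ii) take $b_j=j^{-\beta}$ for all $j$. As $2\alpha-2\beta=-1$,

$$B\ge\frac{a^2}4\sum_{j\le a^{-1/\alpha}}j^{-1}\asymp\rho_n\log n.$$

Together with the bounds of Section 4.1, this gives $B\asymp\rho_n\log n$ and $V+\varepsilon^2=o(B)$. By (3.3), $E\|\hat g-g_a\|^2=o(B)$. Since $\|g_a-g\|^2=B$, we conclude that $E\|\hat g-g\|^2=B\{1+o(1)\}$. ∎
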